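\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\phi}{\varphi}

\title{Flat Sets and Smallest Regular Sets of Lines\\ in Rank 3 Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 Call a set of lines in a finite polar space of rank $3$ flat if its lines
 through each covered point form a pencil in a plane of the polar space.
 We show that every flat set comes from a partial spread or from a split
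 Cayley hexagon. This answers a question of Ihringer and Rodgers and removes
 the assumptions on size and regularity from their structure theorem.
 We also characterize embedded polar spaces of rank $3$ as the smallest regular
 sets in their eigenspace, and we prove that several eigenspaces contain no
 regular set.
\end{abstract}

\section{Introduction}

A set of vertices in a graph is \textit{regular} if the number of neighbors
which a vertex has in the set depends only on whether the vertex belongs to
it. In an association scheme one asks for this in every relation.
Tight sets, $m$-ovoids and Cameron--Liebler line classes are familiar
instances, cf.~\cite{BKLP2007}. Ihringer and Rodgers~\cite{IR} studied regular
sets in the scheme on the lines of a rank $3$ polar space, whose nontrivial
eigenspaces are called $V_{10}$, $V_{11}$, $V_{20}$ and $V_{21}$.

Their main structure theorem~\cite[Proposition~3.15]{IR} concerns regular sets
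for $V_{20}$ with $q+1$ lines on each point. It splits such a set into the lines
of a partial spread and a geometry $Y_2$ without triangles, quadrangles or
pentagons. It determines $Y_2$ in four of the six families of polar spaces.
Whether $Y_2$ can be nonempty in $U(7,q)$ or $O^-(8,q)$ is left
open~\cite[Question~3.16]{IR}. For $O(7,q)$ the alternative between spreads and
hexagons is also proved by Bamberg and Durante~\cite{BD}, who note that it is a
special case of a theorem of Cuypers and Steinbach~\cite{CS} on polar spaces of
type $D_4$. Thas and Van Maldeghem~\cite{TVM} classified the relevant embeddings
under the assumption that the geometry is a generalized hexagon.

We show that $Y_2$ is empty in both open cases (Corollary~\ref{cor:V20}).
In fact, only a local condition is needed. Suppose that the lines of a set $Y$
through each covered point form a pencil in a plane of the polar space. Then $Y$
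is the line set of a partial spread or of a split Cayley hexagon
(Theorem~\ref{thm:flat}). This holds in all six families and for all $q$,
whatever the size of $Y$ and whichever points it covers.

For $V_{10}$, it is shown in~\cite[Proposition~4.2]{IR} that a regular set has
$m(q^{e+1}+1)(q^2+q+1)$ lines with $m \geq 2$. We prove $m \geq q^e+1$, with
equality precisely for embedded polar spaces of rank $3$
(Theorem~\ref{thm:V10}). There is no regular set for $V_{10}$ in $\Sp(6,q)$ with
$q$ odd, and none for $V_{10}$ or $V_{20}$ in $O^+(6,q)$.
Together with the known result for $V_{11}$~\cite{DBDR,IR}, this determines the
smallest regular sets of the whole scheme (Theorem~\ref{thm:min}). The only
proviso is that in $U(7,q)$, and in $O^-(8,q)$ with $q$ odd, our bound is attained
if and only if there is a spread. We do not decide the existence of these spreads.

\section{Preliminaries}

We use the notation of~\cite{IR}. Throughout, $\cP$ is one of
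\[
 O^+(6,q),\quad U(6,q),\quad \Sp(6,q),\quad O(7,q),\quad U(7,q),\quad O^-(8,q),
\]
with parameter $e = 0, \frac12, 1, 1, \frac32, 2$, respectively. In the Hermitian
cases $q$ is a square. Points, lines and planes are those of $\cP$ unless we
say otherwise. Put $\vartheta = q^2+q+1$. There are $\vartheta(q^{e+2}+1)$ points
and $n = \vartheta(q^{e+1}+1)(q^{e+2}+1)$ lines. A line is on $q^e+1$ planes.
A point is on $(q+1)(q^{e+1}+1)$ lines and on $(q^e+1)(q^{e+1}+1)$ planes.

A nonempty proper subset $Y$ of the lines is regular if and only if
$\chi_Y \in \<\bm{j}\> + V_{ij}$ for some $ij$, which we call its \textit{type}.
Here $\bm j$ is the all-ones vector. By~\cite[\S\S2--3]{IR}, the line sets of
planes span $\<\bm j\> + V_{10} + V_{20}$, while the sets of all lines on a point
span $\<\bm j\> + V_{10} + V_{11}$. In particular, a regular set of type $20$ or
$21$ has a constant number of lines on each point, and one of type $11$ or $21$
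has a constant number of lines in each plane.

For a function $f$ on the points and a subspace $S$, let $f(S)$ be the sum of $f$
over the points in $S$. We call $f$ \textit{tight with parameter $i$} if it is a
real linear combination of characteristic functions of planes with coefficient
sum $i$. Then for all points $P$ and all lines $L$,
\begin{equation}\label{eq:tight}
 f(\cP) = i\vartheta, \qquad f(P^\perp) = i(q+1) + q^2 f(P), \qquad
 f(L^\perp) = i + q f(L),
\end{equation}
as one checks for a single plane. If $f$ is integer-valued, then $i$ is an
integer, because $\gcd(\vartheta,q+1)=1$. The constant function $1$ is tight with
parameter $q^{e+2}+1$.

Given a set $Y$ of lines, let $(q+1)\,t(P)$ be the number of its lines on the
point $P$, so that $|Y| = t(\cP)$. For a plane $\pi$ on $P$, let $h(P,\pi)$ be the
number of lines of $Y$ on $P$ in $\pi$.

\begin{Lemma}\label{lem:local}
 Let $\chi_Y \in \<\bm j\> + V_{10} + V_{20}$. Then $t$ is tight and
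 integer-valued, and for each point $P$ on a line $L$,
 \[
  \sum_{\pi \supset L} h(P,\pi) = t(P) + (q+q^e)\chi_Y(L).
 \]
\end{Lemma}
\begin{proof}
 If $Y$ is the line set of a plane, then $t$ is the characteristic function of
 that plane and the identity is immediate. By linearity, $t$ is tight and the
 identity holds in general. It shows that $t(P)$ is an integer.
\end{proof}

We also need one of Delsarte's inequalities. The dual polar graph on the planes,
with distance $d(\pi,\sigma) = 3-\dim(\pi\cap\sigma)$, has the eigenvalue
$-\vartheta$ with standard sequence $((-q^{-e})^k)_{k}$,
see~\cite[\S4.1 and \S9.4]{BCN}. Hence every set $\cA$ of planes satisfies
\begin{equation}\label{eq:delsarte}
 \sum_{\pi,\sigma\in\cA} (-q^{-e})^{d(\pi,\sigma)} \geq 0.
\end{equation}

\section{Spreads and Generalized Hexagons}

\subsection{Flat Sets}

Let $Y$ be a nonempty set of lines and $C$ the set of points which it covers.
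We call $Y$ \textit{flat} if for each $P\in C$ there is a plane $\pi_P$ of $\cP$
such that the lines of $Y$ on $P$ are precisely the $q+1$ lines of $\pi_P$ on $P$.
Note that $\pi_P \subseteq C$ and $|Y|=|C|$. Two points are \textit{adjacent} if
they span a line of $Y$. Neighbors, distances between points and components refer
to this adjacency, while \textit{collinear} refers to $\cP$.

Components of flat sets are flat. Until \S\ref{subsec:class} we assume that
\emph{$Y$ is flat and connected, and is not the line set of a plane}. The first
lemma is essentially contained in~\cite[\S3.12]{IR}.

\begin{Lemma}\label{lem:girth}
 \begin{enumerate}[(a)]
  \item The planes $\pi_P$, $P \in C$, are pairwise distinct.
  \item There are no triangles, quadrangles or pentagons in $Y$. Hence
  $|C| \geq (q^3+1)\vartheta$, with equality only if $Y$ is a generalized hexagon
  of order $(q,q)$.
  \item The intersection $\pi_P\cap\pi_R$ is a line if $P$ and $R$ are adjacent,
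  a point if they have distance $2$, and empty if they have larger distance.
 \end{enumerate}
\end{Lemma}
\begin{proof}
 For (a): Suppose that $\pi_P=\pi_R=\pi$ with $P \neq R$. A point $S\in\pi$ off
 $PR$ lies on $SP, SR\in Y$, so $\pi_S=\pi$. Repeating this with $P$ and $S$, we get
 $\pi_X=\pi$ for all $X\in\pi$. Then the lines of $\pi$ form a component, a
 contradiction.

 For (b): Points at distance at most $2$ lie in a common plane $\pi_S$, so they are
 collinear. The vertices $P_1,\dots,P_k$ of a $k$-gon with $k\leq5$ therefore lie in
 one plane. This plane equals both $\pi_{P_1}$ and $\pi_{P_2}$, contrary to (a). The
 rest is the Moore bound for the incidence graph, which has valency $q+1$ and girth
 at least $12$.

 For (c): The intersection consists of the points which are equal or adjacent to
 both $P$ and $R$. Now use (b).
\end{proof}

Let $D$ be the set of points not in $C$. As
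$\sum_{P\in C}\chi_{\pi_P} = \vartheta\chi_C$, both $\chi_C$ and $\chi_D$ are tight.
Thus there are integers $i$ and $s$ with
\[
 |C| = i\vartheta,\qquad |D| = s\vartheta,\qquad i+s = q^{e+2}+1.
\]
Lemma~\ref{lem:girth} says that $i\geq q^3+1$. So $e\geq1$, and $i=q^3+1$ if $e=1$.
For $e>1$ we first show that many points are not covered.

\begin{Lemma}\label{lem:lp}
 We have $s\vartheta \geq (q^{2e}-q^2)(q^2+q-q^e)$. In particular, $s>0$ if $e>1$.
\end{Lemma}
\begin{proof}
 A point of $C$ has $q^2+q$ points at distance $1$ and $q^3(q+1)$ points at
 distance $2$. So~\eqref{eq:delsarte}, applied to the planes $\pi_P$, gives
 \[
  1-\frac{q^2+q}{q^e}+\frac{q^3(q+1)}{q^{2e}}
  -\frac{|C|-\vartheta-q^3(q+1)}{q^{3e}} \geq 0.
 \]
 Substitute $|C| = \vartheta(q^{e+2}+1-s)$.
\end{proof}

\subsection{The Hermitian Case}

\begin{Proposition}\label{prop:herm}
 We have $\cP\neq U(7,q)$.
\end{Proposition}
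\begin{proof}
 Suppose that $e=3/2$. Let $N$ be the number of triples $(P,R,S)$ of distinct points
 on a common line of $\cP$ with $P\in C$ and $R,S\in D$.

 Fix $R\in D$. By~\eqref{eq:tight}, the $(q+1)(q^{e+1}+1)$ lines on $R$ carry
 $i(q+1)$ points of $C$ in total. A line with $x$ such points contributes $x(q-x)$
 triples. By concavity,
 \[
  N \leq s\vartheta\cdot i(q+1)\Bigl(q-\frac{i}{q^{e+1}+1}\Bigr)
   = is\vartheta\,\frac{(q+1)(s+q-1)}{q^{e+1}+1}.
 \]

 For each triple, $L=R^\perp\cap\pi_P$ is the only line of $Y$ on $P$ which spans a
 plane of $\cP$ with $R$. So $N$ also counts the choices of a line $L\in Y$, a plane
 $\sigma$ on $L$, and an ordered pair of distinct points $R,S\in\sigma\cap D$; we
 recover $P$ as $L\cap RS$. By~\eqref{eq:tight}, $L^\perp$ contains $s$ points of $D$.
 None of them is in one of the $q+1$ planes $\pi_P$ with $P\in L$, so they are
 distributed over the other $q^e-q$ planes on $L$. By convexity,
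 \[
  N \geq i\vartheta\cdot s\Bigl(\frac{s}{q^e-q}-1\Bigr).
 \]

 As $s>0$, the two bounds give $s(\vartheta-q^e)\leq q(q^{2e}-q^2)$. With
 Lemma~\ref{lem:lp} we obtain $(q^2+q-q^e)(\vartheta-q^e)\leq q\vartheta$.
 Write $q=r^2$ and divide by $r^2(r^2-r+1)$. This leaves
 $r^4-r^3+r^2+1\leq r^2+r+1$, which is false for $r\geq2$.
\end{proof}

\subsection{The Elliptic Case}

Let $\cP=O^-(8,q)$. Now Lemma~\ref{lem:lp} reads
\begin{equation}\label{eq:lp2}
 s\vartheta\geq q^3(q^2-1).
\end{equation}
Borrowing Ronan's term for generalized hexagons~\cite{Ronan}, we call a line of
$\pi_R$ which does not contain $R$ an \textit{ideal line} with \textit{center} $R$.
By Lemma~\ref{lem:girth}, two points span an ideal line if and only if they have
distance $2$, and the center is their unique common neighbor. So there are $q^2|C|$
ideal lines, and each is in just one plane $\pi_R$. A plane which is not of the form
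$\pi_R$ is \textit{ordinary}. A plane is \textit{full} if all its lines are ideal.
Full planes are ordinary.

\begin{Lemma}\label{lem:closed}
 Let $\sigma$ be an ordinary plane.
 \begin{enumerate}[(a)]
  \item The centers of two distinct ideal lines $M,M'$ of $\sigma$ span an ideal line
  with center $M\cap M'$.
  \item Suppose that the ideal lines of $\sigma$ are not concurrent. Then their
  centers span an ordinary plane $\sigma'$. Moreover, either all but one of them are
  concurrent, or they are the lines of a subplane of $\sigma$.
 \end{enumerate}
\end{Lemma}
\begin{proof}
 For (a): The centers $R,R'$ are neighbors of $P=M\cap M'$. If they are equal or
 adjacent, then $P,R,R'$ lie on one line $L\in Y$, since there are no triangles. Then
 $L,M,M'$ are pairwise perpendicular. So $\pi_R=\<L,M\>$ contains $M'$ and equals
 $\sigma$, a contradiction. Hence $R$ and $R'$ have distance $2$.

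 For (b): Call a point of $\sigma$ a vertex if it is on two ideal lines of $\sigma$.
 By (a), the centers are pairwise collinear, and their span $\sigma'$ contains an
 ideal line with center $P$ for each vertex $P$. There are at least three vertices,
 while all ideal lines of a plane $\pi_X$ have center $X$. So $\sigma'$ is an ordinary
 plane. Applying (a) to $\sigma'$, we see that any two vertices span an ideal line.
 Thus the vertices and the ideal lines of $\sigma$ form a linear space in which any two
 lines meet. This is a near-pencil or a projective plane.
\end{proof}

\begin{Lemma}\label{lem:full}
 There is a full plane.
\end{Lemma}
\begin{proof}
 For an ordinary plane $\sigma$, let $\iota(\sigma)$ be the number of its ideal
 lines, and put
 \[
  z(\sigma)=|\sigma\cap D|,\qquad x(\sigma)=q\bigl(\iota(\sigma)-q-2\bigr)+z(\sigma).
 \]

 Fix an ideal line $M$ with center $R$. It lies in $q^2$ ordinary planes. Take
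 $P\in M$ and one of the $q^2$ points $R'\in\pi_P$ off $PR$. As $M\not\subseteq\pi_P$,
 we have $M^\perp\cap\pi_P=PR$, so $R'\notin M^\perp$. As $\pi_R\cap\pi_{R'}=P$, the
 subspace $M'=M^\perp\cap\pi_{R'}$ is a line on $P$ which is not in $\pi_R$. So $M'$ is
 ideal with center $R'$, and $\<M,M'\>$ is an ordinary plane. By
 Lemma~\ref{lem:closed}(a), each ideal line which spans an ordinary plane with $M$
 arises exactly once in this way. Summing over the ordinary planes on $M$, we get
 $\sum(\iota(\sigma)-1)=q^2(q+1)$. Also $\sum z(\sigma)=s$ by~\eqref{eq:tight}, so
 $\sum x(\sigma)=s$. Now we sum over all $M$ and obtain
 \begin{equation}\label{eq:excess}
  \sum_{\sigma\text{ ordinary}}\iota(\sigma)\,x(\sigma)=q^2 i s\vartheta>0.
 \end{equation}

 If $\iota\geq 1$ and at least $\iota-1$ of the ideal lines of $\sigma$ are
 concurrent, then $z\leq q(q+2-\iota)$, so $x\leq0$. If the ideal lines form a
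 subplane of order $\rho$, then $\iota=\rho^2+\rho+1$ and they cover $\iota(q+1-\rho)$
 points. Hence $x\leq\rho^3-q$. As $q$ is a power of $\rho$, this is positive only for
 $\rho\in\{\sqrt q,q\}$.

 Suppose that there is no full plane. Then $q$ is a square, and
 by~\eqref{eq:excess} the number $N$ of ordinary planes with $\rho=\sqrt q$ satisfies
 \begin{equation}\label{eq:baer}
  N(q^{3/2}-1)\geq q\,is\vartheta.
 \end{equation}
 These planes lie in $C$, since the lines of a Baer subplane cover the plane. The
 function $f=\chi_D-s/(q^4+1)$ is tight with parameter $0$. By~\eqref{eq:tight},
 \[
  \sum_{\sigma\ni P}f(\sigma)=(q^2+1)\bigl(q^3f(P)+f(P^\perp)\bigr)
  =q^2(q+1)(q^2+1)f(P),
 \]
 where $\sigma$ now runs over all planes on $P$. Multiplying by $f(P)$ and summing over
 $P$ gives
 \[
  N\Bigl(\frac{s\vartheta}{q^4+1}\Bigr)^2\leq\sum_\sigma f(\sigma)^2
  =q^2(q+1)(q^2+1)\frac{is\vartheta}{q^4+1}.
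 \]
 So $Ns\vartheta<iq^{10}/(q-1)$. With~\eqref{eq:baer} and $q\geq4$ we get
 $(s\vartheta)^2<q^{21/2}/(q-1)\leq\frac23q^{10}$. But~\eqref{eq:lp2} gives
 $(s\vartheta)^2\geq(\frac{15}{16})^2q^{10}$, a contradiction.
\end{proof}

The next lemma will let us pass from a few full planes to many.

\begin{Lemma}\label{lem:spread}
 Let $\Gamma$ be the bipartite graph on two copies of $\Ff_q^3\setminus\{0\}$ in which
 $x$ and $y$ are joined if $x\cdot y=1$. Let $F$ be a set of vertices which contains
 every vertex that is joined to two vertices of $F$. If $F$ has more than $q$ vertices
 on one side, then $F$ contains all vertices.
\end{Lemma}
\begin{proof}
 On that side $F$ contains independent vectors $a,a'$ and a vector $a''$ off the affine
 line through them. We may assume that $a,a''$ are independent. On the other side $F$
 then contains the affine lines $\{y: a\cdot y=a'\cdot y=1\}$ and
 $\{y: a\cdot y=a''\cdot y=1\}$. They are distinct and lie in an affine plane which
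 misses $0$, so their union contains a basis.

 Exchanging the sides and changing coordinates, we may assume that $F$ contains the
 standard basis on the $x$-side. Then it contains each $y$ with two coordinates equal
 to $1$. Hence it contains each $x$ with $x_1+x_2+x_3\neq1$ and at least two nonzero
 coordinates. Let $y\neq(1,1,1)$. Among the $q^2$ vertices joined to $y$, at most $q$
 have coordinate sum $1$. At most three of the others have only one nonzero coordinate,
 and none do if $q=2$. So $y\in F$. It follows that all $x$, and then all $y$, are in $F$.
\end{proof}

\begin{Proposition}\label{prop:ell}
 We have $i=q^3+1$.
\end{Proposition}
\begin{proof}
 Let $\sigma$ be a full plane. By Lemma~\ref{lem:closed}, the centers of its lines are
 the $\vartheta$ points of a plane $\sigma'$. No center $R$ lies in $\sigma$, as
 otherwise $\sigma=\pi_R$. So $\<\sigma,\sigma'\>$ meets $\cP$ in a hyperbolic quadric
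 $W\cong O^+(6,q)$. For $R\in\sigma'$ we have $\pi_R=\<R,R^\perp\cap\sigma\>$. Thus
 $P\in\sigma$ and $R\in\sigma'$ are adjacent whenever they are collinear, and
 $\pi_P=\<P,P^\perp\cap\sigma'\>$.

 Each of the other $\vartheta(q^2-1)$ points $X$ of $W$ lies on a unique line $L_X=PR$
 with $P\in\sigma$ and $R\in\sigma'$, and $L_X\in Y$. In particular, $W\subseteq C$.
 The two planes of $W$ on $L_X$ are $\pi_P$ and $\pi_R$, so $\pi_X\cap W=L_X$.

 \smallskip

 Call a line of $W$ \textit{generic} if it misses $\sigma\cup\sigma'$, and let $b$ be
 the number of generic ideal lines. Their centers are outside $W$. Conversely, let
 $Z\in C\setminus W$. Since $\<W\>$ has codimension $2$, the set $\pi_Z\cap W$ of
 neighbors of $Z$ in $W$ is a point or an ideal line. It misses $\sigma\cup\sigma'$,
 whose points have all their neighbors in $W$. Counting the adjacent pairs in
 $W\times(C\setminus W)$ gives
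 \[
  |C|-\vartheta(q^2+1)+qb=\vartheta(q^2-1)q^2,\qquad\text{that is,}\qquad
  b=s\vartheta/q.
 \]
 By~\eqref{eq:lp2}, $b\geq q^4-q^2$. If $q=2$, then $s\geq4$ and $b\geq14$. In all cases
 \begin{equation}\label{eq:b}
  b>2q^3-q-1.
 \end{equation}

 Under the Klein correspondence the two classes of planes of $W$ are the points and the
 planes of $\PG(3,q)$, and the lines of $W$ are the incident point-plane pairs. We take
 $\sigma$ as the origin and $\sigma'$ as the plane at infinity. A generic line is then
 a nonzero vector together with an affine plane through it which misses the origin. So
 the generic lines are the edges of the graph $\Gamma$ of Lemma~\ref{lem:spread}. Its
 vertices are the planes of $W$ which meet one of $\sigma,\sigma'$ in a point and miss
 the other. These planes are ordinary.

 Let $\tau$ be such a plane, say with $\tau\cap\sigma=P$. We claim that all lines of
 $\tau$ on $P$ are ideal. Let $X\in\tau\setminus\{P\}$ and $L_X=P'R$ with $P'\in\sigma$
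 and $R\in\sigma'$. As $\tau$ misses $\sigma'$, we have $P'\neq P$, so $P$ and $X$ are
 not adjacent. The point $P$ is collinear with $P'$ and $X$, and hence with $R$. Thus
 $R$ is a common neighbor of $P$ and $X$, which proves the claim. If $\tau$ contains
 two generic ideal lines as well, then by Lemma~\ref{lem:closed}(b) its ideal lines form
 a subplane with $q+1$ lines on $P$. So $\tau$ is full.

 Hence the set $F$ of full vertices of $\Gamma$ contains every vertex joined to two
 vertices of $F$. If $F$ had at most $q$ vertices on one side, then
 $b\leq q\cdot q^2+(q^3-1-q)$, contrary to~\eqref{eq:b}. By Lemma~\ref{lem:spread},
 all generic lines are ideal. So $b=q^2(q^3-1)$, which gives $s=q^4-q^3$ and $i=q^3+1$.
\end{proof}

\subsection{The Classification}\label{subsec:class}

We use the following case of the main theorem of~\cite{TVM}. Let a generalized hexagon
of order $(q,q)$ consist of points and lines of $\PG(d,q)$ and span this space. Suppose
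that for each of its points $P$ the neighbors of $P$ lie in a plane, and the points not
opposite $P$ lie in a hyperplane. Then it is the split Cayley hexagon in its natural
embedding, either on all points of a quadric $O(7,q)$ in $\PG(6,q)$ or, for $q$ even,
on all points of $\PG(5,q)$.

\begin{Theorem}\label{thm:flat}
 A set $Y$ of lines in a finite polar space $\cP$ of rank $3$ is flat if and only if one
 of the following holds.
 \begin{enumerate}[(a)]
  \item $Y$ consists of all lines in the planes of a nonempty partial spread.
  \item $Y$ is the line set of a naturally embedded split Cayley hexagon in
  $\cP=O(7,q)$, in $\cP=\Sp(6,q)$ with $q$ even, or in a hyperplane section $O(7,q)$ of
  $\cP=O^-(8,q)$.
 \end{enumerate}
\end{Theorem}
\begin{proof}
 These sets are flat. Conversely, let $Y$ be flat and not as in (a). Then it has a
 component which is not the line set of a plane. Let $C$ be its point set. By
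 Lemma~\ref{lem:girth} and Propositions~\ref{prop:herm} and~\ref{prop:ell}, we have
 $e\in\{1,2\}$, and the component is a generalized hexagon on $(q^3+1)\vartheta$ points.
 The points not opposite $P\in C$ lie in $P^\perp$, and $C\not\subseteq P^\perp$
 by~\eqref{eq:tight}. So the result of~\cite{TVM} applies in $\<C\>$.

 If $e=1$, then $C$ contains all points of $\cP$, and (b) follows. If $e=2$, then $C$
 is not a $\PG(5,q)$, so it is a parabolic quadric which spans a hyperplane. By its
 size it is the whole hyperplane section. Every plane of $\cP$ meets this section, so
 $Y$ has no other component.
\end{proof}

\begin{Corollary}\label{cor:V20}
 A regular set $Y$ of type $20$ has $t\vartheta(q^{e+2}+1)$ lines for a positive integer
 $t$. The regular sets of type $20$ with $t=1$ are precisely the line sets of spreads
 and, in $O(7,q)$ and in $\Sp(6,q)$ with $q$ even, of naturally embedded split Cayley
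 hexagons. In particular, in $U(7,q)$ and $O^-(8,q)$ they all come from spreads.
\end{Corollary}
\begin{proof}
 The function $t$ is constant, and it is an integer by Lemma~\ref{lem:local}. Let $t=1$
 and $P\in L\in Y$. The same lemma gives $\sum_{\pi\supset L}(h(P,\pi)-1)=q$. So the
 $q+1$ lines of $Y$ on $P$ are pairwise perpendicular. Hence $Y$ is flat and covers all
 points, and Theorem~\ref{thm:flat} applies. The listed sets have type $20$
 by~\cite[\S\S3.11--3.12]{IR}.
\end{proof}

The first statement also sharpens the divisibility conditions
in~\cite[Proposition~4.2(c)]{IR} when $q$ is odd or $e=1$.

\section{Embedded Rank 3 Polar Spaces}

\subsection{The Lower Bound}

\begin{Lemma}\label{lem:u}
 Let $Y$ be a regular set of type $10$. There are integers $c,t_0\geq0$ and an
 integer-valued tight function $u$ with minimum $0$ such that
 \[
  u(L)=c+q\chi_Y(L),\qquad t(P)=t_0+(q^e+1)u(P)
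 \]
 for all lines $L$ and points $P$. With $m=(q+1)t_0+(q^e+1)c$ we have
 \[
  t(L)=m+q(q^e+1)\chi_Y(L),\qquad |Y|=m\vartheta(q^{e+1}+1).
 \]
\end{Lemma}
\begin{proof}
 There is a real function $f$ on the points with $\chi_Y(L)=f(L)$ for all $L$. Then
 $h(P,\pi)=qf(P)+f(\pi)$. So $qf(P)-qf(R)$ is an integer for collinear points $P,R$,
 and hence for all points. Put $u=q(f-\min f)$. Then $u(L)-q\chi_Y(L)$ is a constant
 $c$, and a line outside $Y$ shows that $c\geq0$. By Lemma~\ref{lem:local}, the function
 $t-(q^e+1)u$ is constant on each line, so it is a constant $t_0$. A zero of $u$ shows
 that $t_0$ is a nonnegative integer. As $t$ is tight, so is $u$. The formula for $t(L)$
 follows. Summing it over all lines gives
 $(q+1)(q^{e+1}+1)|Y|=mn+q(q^e+1)|Y|$, that is, $(q^{e+2}+1)|Y|=mn$.
\end{proof}

\begin{Theorem}\label{thm:V10}
 A regular set $Y$ of type $10$ has at least $\vartheta(q^e+1)(q^{e+1}+1)$ lines.
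 Equality holds if and only if $Y$ is the line set of a nondegenerate hyperplane section
 of rank $3$ and parameter $e-1$. Here $\Sp(6,q)$ with $q$ even is identified with
 $O(7,q)$.
\end{Theorem}
\begin{proof}
 These sections have type $10$ by~\cite[\S3.6]{IR}, and they have $m=q^e+1$.

 Suppose first that $c=0$. Then all lines on a point $P$ with $u(P)>0$ are in $Y$, so
 $t(P)=q^{e+1}+1$. Hence $u$ has only one positive value $a$, and
 $t_0+(q^e+1)a=q^{e+1}+1$. This forces $a<q$, while a line of $Y$ shows that $a$ divides
 $q$. So $a\leq q/2$ and $t_0\geq q(q^e-1)/2+1\geq q^e$. Thus $m=(q+1)t_0>q^e+1$.

 If $c\geq1$, then $m\geq q^e+1$, with equality only for $c=1$ and $t_0=0$. In that case
 a line outside $Y$ has one point with $u=1$ and $q$ points with $u=0$. On a line
 $L\in Y$ all points have $t>0$, hence $u\geq1$, and $u(L)=q+1$. So $u$ is the
 characteristic function of a geometric hyperplane $H$ with line set $Y$. Under our
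 identification every geometric hyperplane of $\cP$ is a hyperplane
 section~\cite{CohenShult}. Each point of $H$ is on $(q+1)(q^e+1)$ lines of $H$, so $H$
 is nondegenerate of rank $3$ and parameter $e-1$.
\end{proof}

There are no such sections in $\Sp(6,q)$ with $q$ odd, in $O^+(6,q)$, or in $U(6,q)$. We
show next that the first two have no regular set of type $10$ of any size. For the
third, see \S\ref{sec:ex}.

\subsection{Symplectic Spaces of Odd Order}

We need a congruence for the \textit{hyperbolic} lines, that is, the lines of $\PG(5,q)$
which are not lines of $\Sp(6,q)$. Modulo the characteristic $p$ it follows from the
$p$-ranks found by Chandler, Sin and Xiang~\cite{CSX}. We need it modulo $q$ and give a
direct proof.

\begin{Lemma}\label{lem:modq}
 Let $q$ be odd and let $u$ be an integer-valued function on the points of $\Sp(6,q)$.
 If $u(L)\equiv c\pmod q$ for all lines of $\Sp(6,q)$, then the same holds for all
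 hyperbolic lines.
\end{Lemma}
\begin{proof}
 Replacing $u$ by $u-c$, we assume that $c=0$. As $u$ runs over all such functions, the
 maps $\phi\colon M\mapsto u(M)\bmod q$ on the lines of $\PG(5,q)$ form a finite
 $p$-group $K$. We must show that $K=0$. Each $\phi\in K$ has the same sum on a regulus
 as on the opposite regulus. Its sum on any pencil in a plane $S$ of $\PG(5,q)$ is
 $u(S)\bmod q$. This is $0$, because some pencil in $S$ consists of totally isotropic
 lines.

 Choose a basis $e_1,\dots,e_6$ such that the form $B$ has $B(e_i,e_{7-i})=1$ for
 $i\leq3$ and $B(e_i,e_j)=0$ for $i+j\neq7$. Put $A_i=e_i+\<e_1,\dots,e_{i-1}\>$. The
 isometries which preserve each $A_i$ form a $p$-group $U$. If $K\neq0$, then $U$ fixes
 some $\phi\neq0$ in $K$.

 For $a+b<7$ and $\lambda\in\Ff_q$, the group $U$ contains the map
 \[
  v\mapsto v+\lambda\bigl(B(v,e_a)e_b+B(v,e_b)e_a\bigr).
 \]
 Let $x\in A_i$. With $a=7-i$ we can clear the coordinates $b<i$ of $x$ one at a time,
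 treating $b=7-i$ last if it occurs. So $U$ is transitive on $A_i$. For $j\neq i$, the
 maps used here fix $e_j$ unless $b=7-j$. Hence the $U$-orbit of a pair
 $(x,y)\in A_i\times A_j$ is determined by $B(x,y)$, and we can write
 $\phi(\<x,y\>)=\phi_{ij}(B(x,y))$. Let $S_{ij}=S_{ji}$ be the sum of
 $\phi_{ij}(\beta)$ over all $\beta$ which occur.

 Let $x\in A_i$ and $z\in A_k$ with $B(x,z)\neq0$, where $i,j,k$ are distinct and
 $k<j$. The lines $\<x,e_j+\lambda z\>$ form a pencil together with $\<x,z\>$, so
 $\phi(\<x,z\>)=-S_{ij}$. Put $\kappa=-S_{56}$. Taking $(i,j)=(6,5)$ shows that
 $\phi_{6k}(\beta)=\kappa$ for $k\leq4$ and $\beta\neq0$. Taking $i\leq4$ and $j=6$ then
 gives $\phi(\<x,z\>)=-(q-1)\kappa=\kappa$ for $k\leq5$. So $\phi$ equals $\kappa$ on all
 hyperbolic lines which meet $\<e_1,\dots,e_4\>$.

 For $\delta\neq0$ put $v_1=e_5+\delta e_1$, $v_2=\delta e_3$, $v_3=e_4-e_2$ and
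 $v_4=e_6$. The lines $\<\alpha v_1+\gamma v_3,\alpha v_2+\gamma v_4\>$ form a regulus of
 totally isotropic lines. The opposite regulus consists of the totally isotropic line
 $\<v_2,v_4\>$, the hyperbolic line $\<v_1,v_3\>$, and the lines $\<x,y\>$ with
 $x=v_1+\lambda^{-1}v_2\in A_5$ and $y=\lambda v_3+v_4\in A_6$ for $\lambda\neq0$. Here
 $B(x,y)=\lambda+2\delta$. Therefore
 \[
  0=\kappa+S_{56}-\phi_{56}(2\delta)=-\phi_{56}(2\delta).
 \]
 As $q$ is odd, $\phi_{56}=0$. Then $\kappa=0$ and $\phi=0$, a contradiction.
\end{proof}

\begin{Theorem}\label{thm:sp}
 For $q$ odd, $\Sp(6,q)$ has no regular set of type $10$.
\end{Theorem}
\begin{proof}
 Suppose that $Y$ is one, and take $u$ and $c$ from Lemma~\ref{lem:u}. By
 Lemma~\ref{lem:modq}, $g(M)=(u(M)-c)/q$ is an integer for each line $M$ of $\PG(5,q)$.
 On totally isotropic lines $g=\chi_Y$ has mean $\mu=|Y|/n$ and variance $\mu(1-\mu)$.
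 On hyperbolic lines it has mean $\mu$ too, as each point is on equally many of them.

 Let $f$ be $u$ minus its mean. Then $f\neq0$ is tight with parameter $0$.
 By~\eqref{eq:tight}, the sum of $f(P)f(R)$ over ordered pairs of distinct collinear
 points is $(q^2-1)\sum f(P)^2>0$. Over noncollinear pairs it is $-q^2\sum f(P)^2<0$.
 Expanding $f(M)^2$, we see that $g$ has smaller variance on hyperbolic lines than on
 totally isotropic lines. So $g(g-1)$ has negative mean on hyperbolic lines. This is
 impossible for an integer-valued function.
\end{proof}

\subsection{Hyperbolic Quadrics}

\begin{Proposition}\label{prop:hyp}
 The space $O^+(6,q)$ has no regular set of type $10$ or $20$.
\end{Proposition}
\begin{proof}
 Suppose that $Y$ is one. Then $\chi_Y(L)=a(\pi)+b(\pi')$, where $\pi,\pi'$ are the
 planes on $L$ and $a,b$ are real functions on the two classes of planes. Two planes of
 one class meet a common plane of the other class in lines. So any two values of $a$
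 differ by $0$ or $\pm1$, and likewise for $b$. After shifting, $a$ and $b$ take values
 in $\{0,1\}$, and $\chi_Y$ is $a+b$ or $a+b-1$. Passing to the complement of $Y$ if
 necessary, we assume the former.

 Then $Y$ is the disjoint union of the line sets of the planes in some set $\cA$, and
 $t(P)$ is the number of planes of $\cA$ on $P$. Two planes of $\cA$ meet in a point if
 they are in the same class, and are disjoint otherwise. By regularity, $t(L)$ is the
 same for all $L\in Y$. The incidence matrix of a projective plane is invertible, so $t$
 has the same value $\tau\geq1$ on all covered points. If $\cA$ meets $k\in\{1,2\}$
 classes, then $|Y|=k\vartheta(1+\vartheta(\tau-1))$.

 On the other hand, $|Y|=\tau\vartheta(q^2+1)$ for type $20$, while Lemma~\ref{lem:u}
 gives $|Y|=((q+1)\tau-2q)\vartheta(q+1)$ for type $10$. If $k=1$, both yield $\tau=q+1$
 and $|Y|=n$. If $k=2$, they yield $\tau=2q/(q+1)$ and $\tau=0$, respectively. None of
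 these is possible.
\end{proof}

\section{Regular Sets of Minimal Size}

It remains to compare our bounds with those for the other two types. Regular sets of
type $11$ are the regular $(m,2)$-ovoids of De Boeck, D'haeseleer and
Rodgers~\cite{DBDR}. They have $m$ lines in each plane and $m(q^{e+1}+1)(q^{e+2}+1)$
lines in total. For $m=1$ they are generalized quadrangles of order $(q,q^{e+1})$,
see~\cite{DBDR} and~\cite[\S3.7]{IR}. We record what two classical results give when
applied to the quotient in a point.

\begin{Lemma}\label{lem:V11}
 A regular set of type $11$ in $\Sp(6,q)$, $q$ odd, has $m\geq2$. There is no regular
 set of type $11$ in $O^-(8,q)$.
\end{Lemma}
\begin{proof}
 Write $\chi_Y(L)=f(L)$. Then $f(\pi)=m/(q+1)$ for all planes, so
 $h(P)=h(P,\pi)=qf(P)+m/(q+1)$ does not depend on $\pi$. Thus the lines of $Y$ on $P$
 form an $h(P)$-ovoid in the quotient in $P$, and $h(L)=m+q\chi_Y(L)$. If $m=1$, then
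 $h(P)=1$ for some $P$, but $\Sp(4,q)$ has no ovoid for $q$ odd~\cite{PT}. In $O^-(8,q)$,
 Segre's theorem~\cite{Segre,Thas} gives $h(P)\in\{0,(q+1)/2,q+1\}$. Comparing a line
 in $Y$ with one outside $Y$, we find that $q+1$ divides $2q$, which is false.
\end{proof}

According to~\cite[Proposition~4.2(d)]{IR} there are no regular sets of type $21$. The
divisibility argument given there needs $\vartheta$ and $q^{e+1}+1$ to be coprime, which
can fail in Hermitian spaces. We therefore use only the following form of it.

\begin{Lemma}\label{lem:V21}
 If $Y$ is a regular set of type $21$, then either $\cP=U(6,q)$ and
 $|Y|\geq n/(q-\sqrt q+1)$, or $\cP=U(7,q)$ and $|Y|\geq n/3$.
\end{Lemma}
\begin{proof}
 The set $Y$ contains the fraction $|Y|/n$ of the lines in each plane and of the lines
 on each point. So the denominator of this fraction divides
 $\gcd(\vartheta,q^{e+1}+1)$. This number is $1$ for $e\in\{0,1,2\}$, it is
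 $q-\sqrt q+1$ for $e=1/2$, and it divides $3$ for $e=3/2$.
\end{proof}

\begin{Theorem}\label{thm:min}
 Let $Y$ be a regular set of lines of $\cP$, of any type.
 \begin{enumerate}[(a)]
  \item Let $\cP$ be $O^+(6,q)$, $U(6,q)$, $O(7,q)$, or $\Sp(6,q)$ with $q$ even. Then
  $|Y|\geq(q^{e+1}+1)(q^{e+2}+1)$. The bound is attained, and only by generalized
  quadrangles of order $(q,q^{e+1})$.
  \item Let $\cP$ be $\Sp(6,q)$ with $q$ odd, $U(7,q)$, or $O^-(8,q)$. Then
  $|Y|\geq(q^2+q+1)(q^{e+2}+1)$, with equality if and only if $Y$ is the line set of a
  spread.
 \end{enumerate}
\end{Theorem}
\begin{proof}
 By Theorem~\ref{thm:V10} and Lemma~\ref{lem:V21}, sets of type $10$ or $21$ are larger
 than the stated bounds. In (a) we have $q^{e+1}+1<\vartheta$, so sets of type $20$ are
 larger too, by Corollary~\ref{cor:V20}. This leaves type $11$, where $m=1$ is attained
 by the embedded quadrangles of~\cite[\S3.7]{IR}. In (b), a set of type $11$ has
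 $m(q^{e+1}+1)>\vartheta$; for $e=1$ this uses Lemma~\ref{lem:V11}. Now apply
 Corollary~\ref{cor:V20}.
\end{proof}

Spreads exist in $\Sp(6,q)$ for all $q$ and in $O^-(8,q)$ for $q$ even,
cf.~\cite{DBKM}, so the bound in (b) is attained there.

\section{A Non-trivial Example}\label{sec:ex}

Theorem~\ref{thm:sp} does not extend to $U(6,q)$. The space $U(6,4)$ contains a set $O$
of $126$ points which meets each line in $0$ or $2$ points~\cite{Pasechnik}. Each point
of $O$ is collinear with $45$ others. The collinearity graph has $693$ vertices, valency
$180$ and second eigenvalue $15$, and $45=15+165\cdot126/693$. So $f=\chi_O/2$ is tight.
The $2835$ lines which meet $O$ have the characteristic vector $L\mapsto f(L)$, which lies
in $\<\bm j\>+V_{10}+V_{11}$. By~\eqref{eq:tight}, a tight function with parameter $i$
satisfies $\sum_{\pi\supset L}f(\pi)=i+(q+q^e)f(L)$, so this vector also lies in
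$\<\bm j\>+V_{10}+V_{20}$. Hence these lines form a regular set of type $10$.

\begin{Question}
 Outside $U(6,4)$, is every regular set of type $10$ the line set of a hyperplane section
 or its complement?
\end{Question}

\end{document}
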